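\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\psh}{PSH}
\DeclareMathOperator{\sh}{SH}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\phi}{\varphi}

\title[Pluri-finely Holomorphic Functions]{Rational Approximation of
Pluri-finely Holomorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

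\begin{document}

\maketitle
\footnote{2020 Mathematics Subject Classification 32U15, 32E30, 31C40, 30G12}

\begin{abstract}
El Kadiri, Fuglede and Wiegerinck asked whether every weakly pluri-finely
holomorphic function is strongly pluri-finely holomorphic. We prove that this
is so outside a pluripolar set: quasi-every point has a compact pluri-fine
neighborhood on which the function is a uniform limit of rational functions.
At every point, without exception, such an approximation holds on a compact set
which is a fine neighborhood of the point in $\RR^{2n}$ and on quasi-every
complex line through it. Whether the exceptional set is empty is not decided.
The proof combines the Beurling--Nevanlinna estimate, applied uniformly on
complex lines, with a $\dbar$-construction of denominators.
\end{abstract}

{\scriptsize\noindent{\sc Key words:} Pluri-fine topology, Finely holomorphic
functions, Harmonic measure, Rational approximation, Pluripolar sets.}

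\section{Introduction}

A finely holomorphic function of one variable is, finely locally, a uniform
limit of rational functions, cf.~\cite{Fu81}. In $\CC^n$ one can take either
approximation or restriction to lines as the definition, and it is a basic
problem of pluri-fine theory whether the outcome is the same.

As in \cite{EW09}, the prefix $\F$ refers to the pluri-fine topology, which is
generated by the plurisubharmonic functions. Unqualified topological terms are
Euclidean. Let $\Omega\subset\CC^n$ be $\F$-open. Following \cite{EFW}, a
function $f:\Omega\to\CC$ is {\em weakly $\F$-holomorphic} if it is
$\F$-continuous and finely holomorphic on $\Omega\cap L$ for each complex line
$L$. It is {\em strongly $\F$-holomorphic} if each point has a compact
$\F$-neighborhood $K\subset\Omega$ on which $f$ is a uniform limit of functions
holomorphic near $K$. Strong implies weak. The converse was left open by
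El Kadiri, Fuglede and Wiegerinck \cite[Section 1]{EFW}, see also the survey
\cite{Wi}.

For the parallel question on plurisubharmonic functions, El Kadiri and
Wiegerinck \cite{EKW} showed that weak implies strong off a pluripolar set.
Applied to the real part of $f$, this gives plurisubharmonic approximants on
shrinking open sets that need not be pseudoconvex, but it gives no holomorphic
ones. As far as we know, for $n\ge2$ it was open even whether a weakly
$\F$-holomorphic function is strongly $\F$-holomorphic on some non-empty
$\F$-open set.

Write $R(K)$ for the uniform closure on $K$ of the quotients of polynomials
whose denominators have no zeros on $K$. Our main result is the following.

\begin{theorem}\label{th1}
Let $f$ be weakly $\F$-holomorphic on an $\F$-open set $\Omega\subset\CC^n$.
There is a pluripolar set $E$, $\F$-closed in $\Omega$, such that every point
of $\Omega\setminus E$ has a compact $\F$-neighborhood
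$K\subset\Omega\setminus E$ with $f|_K\in R(K)$. In particular, $f$ is strongly
$\F$-holomorphic on $\Omega\setminus E$.
\end{theorem}

\begin{corollary}\label{co1}
An $\F$-continuous function on $\Omega$ is weakly $\F$-holomorphic if and only
if it is strongly $\F$-holomorphic outside a relatively $\F$-closed pluripolar
set.
\end{corollary}

No exceptional points are needed if slightly less is asked of $K$.

\begin{theorem}\label{th2}
Let $f$ be weakly $\F$-holomorphic on $\Omega$ and let $a$ be any point of
$\Omega$. There is a compact set $K\subset\Omega$ with $f|_K\in R(K)$ such that
\begin{enumerate}
\item[(i)] $K$ is a neighborhood of $a$ in the Cartan fine topology of
$\RR^{2n}$;
\item[(ii)] $K\cap L$ is a fine neighborhood of $a$ in $L$ for all complex
lines $L\ni a$, except for a family of lines whose union is pluripolar.
\end{enumerate}
\end{theorem}

We have not been able to show that $E$ is always empty. Thus the question of
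\cite{EFW} is answered here up to a pluripolar set, and not at every point.
Section \ref{final} describes a class of sets $\Omega$ for which $E$ is empty
when $f$ is bounded, and the obstacle in general.

One step of the proof uses an idea of El Marzguioui and Wiegerinck
\cite[Lemma 3.1, Proposition 4.1]{EW09}: by the projection theorem of Beurling
and Nevanlinna, an $\F$-open set contains circles on all complex lines through
nearby points, with bounds that do not depend on the line. In Section
\ref{lines} we measure the set of radii that fail. This shows that $f$ is
Lipschitz on an $\F$-neighborhood of every point, and it turns integral
estimates into uniform ones.

In one variable one can now cut $f$ off and use the Cauchy transform,
cf.~\cite{Fu81}. In several variables we first multiply by a holomorphic
function $P$ that is very small where the cut-off takes place. Then $Pf$ is
close to a holomorphic function $g$, and $g/P$ is close to $f$ wherever $P$ is
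not too small. The main task is to find a sequence of denominators $P$ that are
all large enough on one and the same neighborhood. Their factors come from
Demailly's approximation of plurisubharmonic functions \cite{De}. Related
passages from currents to hypersurfaces are due to Duval and Sibony \cite{DS}.
For rational approximation of ordinary holomorphic functions with small
singular sets, see Chirka \cite{Ch} and Sadullaev \cite{Sa}.

\section{Preliminaries}

Discs in $\CC$ are written $\DD(a,r)$, with $\DD=\DD(0,1)$. Balls in $\CC^n$
are written $B(a,r)$, with $B(r)=B(0,r)$. Integrals without a specified measure
are taken with respect to Lebesgue measure.

\subsection{Harmonic measure}
For compact $F\subset\DD$ put $F^\circ=\{|\zeta|:\zeta\in F\}$ and
$$\omega(\zeta,F)=\sup\{u(\zeta):\ u\in\sh(\DD),\ u\le0,\ u|_F\le-1\}.$$
We use the Beurling--Nevanlinna theorem in the following form,
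see~\cite{Ra} or \cite[Theorem 2.2]{EW09}.

\begin{theorem}\label{BN}
If $0\notin F$, then $\omega(0,F)\le\omega(0,F^\circ)$.
\end{theorem}

\subsection{The pluri-fine topology}
The next facts are due to Bedford and Taylor \cite{BT87}, see also \cite{Wi}.

\begin{theorem}\label{BT}
The sets $\{z\in B:\phi(z)>c\}$, with $B$ a ball and $\phi\in\psh(B)$ bounded,
form a base of the pluri-fine topology. Any union of $\F$-open sets is the
union of countably many of them and a pluripolar set.
\end{theorem}

In particular, every $\F$-neighborhood contains a compact one.

\begin{definition}
A bounded plurisubharmonic function $\phi$ is {\em tame} at $a$ if on some ball
about $a$ there is a plurisubharmonic function $w$ with $w(a)>-\infty$ such that
\begin{equation}\label{tame}
\text{the restriction of $\phi$ to $\{w\ge-M\}$ is continuous for every $M>0$.}
\end{equation}
\end{definition}

The following is a reformulation of quasi-continuity. Compare the quasi-Brelot
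property in \cite{EW10}.

\begin{lemma}\label{le1}
Let $\phi\in\psh(B)$ be bounded and let $B'\Subset B$ be a ball. There is
$w\in\psh(B')$, $w\le0$, $w\not\equiv-\infty$, for which \eqref{tame} holds.
Hence $\phi$ is tame outside a pluripolar set.
\end{lemma}

\begin{proof}
By \cite{BT82}, see also \cite{Kl}, there are decreasing open sets
$G_j\subset B'$, with capacities relative to $B$ tending to $0$, such that the
restriction of $\phi$ to $B'\setminus G_j$ is continuous. The relative extremal
function $u_j$ of $G_j$ in $B$ is plurisubharmonic, $-1\le u_j\le0$, and
$u_j=-1$ on $G_j$. Since the capacities tend to $0$, the $u_j$ increase to $0$
almost everywhere. After passing to a subsequence we have
$\sum\|u_j\|_{L^1}<\infty$. Put $w=\sum u_j$. Then $w\le-j$ on $G_j$, which
gives \eqref{tame}.
\end{proof}

\subsection{$L^2$ theorems}
Let $B$ be a ball and $\psi\in\psh(B)$. The following hold with a constant $C$
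that depends only on $n$ and the radius of $B$.

\begin{theorem}[H\"ormander \cite{Ho}]\label{Hor}
If $\alpha$ is a $\dbar$-closed $(0,1)$-form with
$\int_B|\alpha|^2e^{-\psi}<\infty$, then $\dbar v=\alpha$ has a solution with
$\int_B|v|^2e^{-\psi}\le C\int_B|\alpha|^2e^{-\psi}$.
\end{theorem}

\begin{theorem}[Ohsawa--Takegoshi \cite{OT}]\label{OT}
If $b\in B$ and $\psi(b)>-\infty$, there is a holomorphic function $h$ on $B$
with $|h(b)|^2=e^{\psi(b)}$ and $\int_B|h|^2e^{-\psi}\le C$.
\end{theorem}

\subsection{Normalization}\label{norm}
Let $f$ be weakly $\F$-holomorphic on $\Omega$ and let $a\in\Omega$. As $f$ is
$\F$-continuous, it is bounded on a set $\{\phi_0>c\}\subset\Omega$ as in
Theorem \ref{BT} that contains $a$. On a small ball about $a$ we have
$\phi_0\le c'$, where $c'-\phi_0(a)<(c'-c)/40$. Put
$\phi=\max\{(\phi_0-c')/(c'-c),-1\}$. After a translation, a dilation and
multiplication of $f$ by a constant, we are in the following situation, which
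is {\em assumed throughout Sections \ref{lines}--\ref{proofs}}.

\begin{itemize}
\item $a=0$, $\phi\in\psh(B(5))$, $-1\le\phi\le0$ and $\phi(0)>-1/40$.
\item $f$ is weakly $\F$-holomorphic on $\{\phi>-1\}$ and $|f|\le1$ there.
\item $w\in\psh(B(5))$, $w\le0$, $w\not\equiv-\infty$, and \eqref{tame} holds.
If $\phi_0$ is tame at $a$, then moreover $w(0)>-\infty$.
\end{itemize}
We set
\begin{align*}
A&=\{z\in\overline{B(4)}:\ \phi(z)\le-1/40\},\\
V&=\{z\in B(2):\ \phi(z)>-1/8\},\\
V_0&=\{z\in\overline{B(1)}:\ \phi(z)\ge-1/40\}.
\end{align*}
The set $V_0\subset V$ is a compact $\F$-neighborhood of $0$.

\section{Estimates on Complex Lines}\label{lines}

We begin with a quantitative form of \cite[Lemma 3.1]{EW09}.

\begin{lemma}\label{le2}
Let $\psi\in\sh(\DD)$, $\psi\le0$, $\psi(0)\ge-1/4$, and let $0<\rho<1$. The
set of $r\in(0,\rho)$ for which the circle $|\zeta|=r$ meets $\{\psi<-1\}$ has
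length at most $4e\rho^4$.
\end{lemma}

\begin{proof}
The set $\{\psi<-1\}\cap\DD(0,\rho)$ is open and does not contain $0$. It
suffices to bound the length $\ell$ of $F^\circ$ for a compact subset $F$, and
we may assume $\ell>0$. The function
$$p(\zeta)=\frac1\ell\int_{F^\circ}\log\Big|\frac{\zeta-r}{1-r\zeta}\Big|\,dr$$
is continuous on $\overline\DD$, harmonic off $F^\circ$, and zero on
$\partial\DD$. Since $|1-r\zeta|\le2$,
$$p\ge\frac1\ell\int_{-\ell/2}^{\ell/2}\log|t|\,dt-\log2=-\log(4e/\ell).$$
The maximum principle gives $\omega(\cdot,F^\circ)\le p/\log(4e/\ell)$ on
$\DD\setminus F^\circ$. Also $p(0)\le\log\rho$. By Theorem \ref{BN},
$$-\frac14\le\psi(0)\le\omega(0,F)\le\omega(0,F^\circ)
\le\frac{\log\rho}{\log(4e/\ell)},$$
that is, $\ell\le4e\rho^4$.
\end{proof}

Fix a smooth function $\chi:\RR\to[0,1]$ that vanishes on $(-\infty,-3/4]$ and
equals $1$ on $[-1/2,\infty)$. Define $u=\chi(\phi)f$ on $\{\phi>-1\}$ and
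$u=0$ elsewhere in $B(5)$. Thus $u=f$ on $V$.

\begin{lemma}\label{le3}
The function $u$ belongs to $W^{1,2}_{\rm loc}(B(5))$ and
\begin{equation}\label{dbar}
\dbar u=\chi'(\phi)\,f\,\dbar\phi\quad\text{almost everywhere.}
\end{equation}
The same is true for the restriction of $u$ to every complex line. The right
side of \eqref{dbar} is understood to be $0$ outside $\{-3/4<\phi<-1/2\}$.
\end{lemma}

\begin{proof}
We use the gluing device of \cite{EW10}, cf.~\cite[Theorem 2.4]{EFW}. Let $h$
be the real or the imaginary part of $f$. It is finely harmonic on lines. Put
$$s=\max\{\phi+(h-1)/8,\,-1\}\ \text{ on }\{\phi>-1\},
\qquad s=-1\ \text{ elsewhere.}$$
Because $(h-1)/8\le0$, the gluing lemma \cite[Lemma 10.1]{Fu72} shows that $s$
is finely subharmonic on each line. It is bounded, so it is subharmonic on each
line \cite[Theorem 9.8]{Fu72}, and therefore plurisubharmonic \cite{Le}. On
$\{\phi>-3/4\}$ we have $h=8(s-\phi)+1$.

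Bounded subharmonic functions lie in $W^{1,2}_{\rm loc}$. Hence $f$ agrees on
$\{\phi>-3/4\}$ with a bounded Borel function $\tilde f$ that lies in
$W^{1,2}_{\rm loc}$, both on $B(5)$ and on every line. Moreover
$u=\chi(\phi)\tilde f$.

Fix a line $L$. Each point of $L\cap\{\phi>-3/4\}$ has a compact fine
neighborhood in $L$ on which $f$ coincides with a $C^1$ function whose
$\dbar$-derivative vanishes there \cite{Fu81}. Countably many such neighborhoods
cover $L\cap\{\phi>-3/4\}$ up to a polar set. Two Sobolev functions have the
same gradient almost everywhere on the set where they agree. So
$\dbar(\tilde f|_L)=0$ almost everywhere on $L\cap\{\phi>-3/4\}$, and the
product and chain rules give \eqref{dbar} on $L$. The statement in $B(5)$
follows from Fubini's theorem, applied to lines parallel to the axes.
\end{proof}

We shall also use that $\nabla\phi$ has local $L^2$ bounds independent of
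$\phi$, in $B(5)$ and on lines. This follows from
$2|\nabla\phi|^2\le\Delta(\phi+1)^2$.

\begin{prop}\label{pr1}
There is an absolute constant $C$ such that $|f(x)-f(y)|\le C|x-y|$ for all
$x,y\in V$.
\end{prop}

\begin{proof}
We may assume $0<|x-y|<1/2$. Identify the line through $x$ and $y$
isometrically with $\CC$, so that $x=0$. Then $\phi$ and $u$ are defined on
$\DD(0,3)$. Let
$$S=\{\zeta\in\DD(0,2):\phi(\zeta)<-1/2\},\qquad
G=\{\zeta\in\DD(0,1/2):\phi(\zeta)>-1/8\}.$$
For $\zeta\in G$ apply Lemma \ref{le2} to $2\phi$ on $\DD(\zeta,1)$. It follows
that $S\cap\DD(\zeta,\rho)$ has area at most $8\pi e\rho^5$ for $\rho<1$.
Summing over dyadic annuli we get
\begin{equation}\label{fourth}
\int_S|\xi-\zeta|^{-4}\,d\lambda(\xi)\le C,\qquad\zeta\in G,
\end{equation}
where $\lambda$ is area measure.

Fix $\theta\in C_c^\infty(\DD(0,2))$ equal to $1$ on $\DD$, and put
$q=\partial(\theta u)/\partial\bar\zeta$. By Lemma \ref{le3}, $q$ is the sum of
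a bounded function that vanishes on $\DD$ and a function that vanishes off $S$.
The bound for the first and the $L^2$ norm of the second are absolute. By
\eqref{fourth} and the Cauchy--Schwarz inequality, the Cauchy transform
$$T(\zeta)=\frac1\pi\int\frac{q(\xi)}{\zeta-\xi}\,d\lambda(\xi)$$
converges absolutely on $G$, and for $\zeta_1,\zeta_2\in G$
$$|T(\zeta_1)-T(\zeta_2)|\le\frac{|\zeta_1-\zeta_2|}\pi
\int\frac{|q(\xi)|\,d\lambda(\xi)}{|\xi-\zeta_1||\xi-\zeta_2|}
\le C|\zeta_1-\zeta_2|.$$
Now $T=\theta u$ almost everywhere, so $T=f$ almost everywhere on $G$. Both
functions are finely continuous on the finely open set $G$, and non-empty
finely open sets have positive area. Hence $T=f$ everywhere on $G$, and $G$
contains $x$ and $y$.
\end{proof}

Lemma \ref{le2} also shows that $V$ is uniformly thick at the points of $V_0$.

\begin{lemma}\label{le4}
There are $\rho_0,C>0$, depending only on $n$, with the following property. If
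$v$ is Lipschitz on $V$ with constant $\Lambda$, then for $x\in V_0$ and
$0<r\le\rho_0$
$$|v(x)|\le\Lambda r+Cr^{-2n}\int_{B(x,r)\cap V}|v|.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{le2} to $10\phi$ on each complex line through $x$. On every
such line, the radii less than $r$ for which the circle about $x$ leaves $V$
form a set of length at most $4er^4$. In polar coordinates this gives
$$\vol(B(x,r)\setminus V)\le8en\,r^3\vol B(x,r).$$
So $V$ fills at least half of $B(x,r)$ when $r\le\rho_0=(16en)^{-1/3}$. It
remains to average $|v(x)|\le|v(y)|+\Lambda r$ over $y\in B(x,r)\cap V$.
\end{proof}

\section{Construction of Denominators}\label{denom}

Put $\beta=1/(8n+4)$. The next proposition says that every holomorphic function
which is small on $A$ is an approximate denominator for $f$.

\begin{prop}\label{pr2}
Let $\sigma\le-1$ be a continuous plurisubharmonic function on $B(5)$. There is
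$k_0=k_0(\sigma,n)$ with the following property. Suppose that $k\ge k_0$, that
$P$ is holomorphic on $B(5)$ with $|P|\le1$ on $\overline{B(4)}$, and that
\begin{equation}\label{small}
\int_A|P|^2e^{-2k\sigma}\le1+\vol B(4).
\end{equation}
Then there is a holomorphic function $g$ on $B(3)$ such that
$$|Pf-g|\le e^{2\beta k\sigma}\quad\text{on }V_0.$$
\end{prop}

\begin{proof}
Constants $C$ may depend on $\sigma$ and $n$, but not on $k$ or $P$. Put $U=Pu$
and $\alpha=\dbar U$ on $B(4)$. By \eqref{dbar}, $\alpha$ vanishes off $A$ and
$|\alpha|\le C|P||\nabla\phi|$. The Cauchy--Schwarz inequality and
\eqref{small} give
\begin{equation}\label{alpha}
\int_{B(4)}|\alpha|e^{-k\sigma}\le C.
\end{equation}

Choose $\rho\in(0,1)$ such that $|\sigma(z)-\sigma(z')|\le1/8$ whenever
$z,z'\in\overline{B(4)}$ and $|z-z'|\le\rho$. Let $\eta\in C_c^\infty(B(\rho))$
be a radial probability density, and let $\Gamma$ be the fundamental solution
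of the Laplacian in $\RR^{2n}$. The function $G=\Gamma-\Gamma*\eta$ vanishes
outside $B(\rho)$, has integrable gradient, and satisfies
$\Delta G=\delta_0-\eta$. Therefore
$$U-U*\eta=4\sum_{j=1}^n\frac{\partial G}{\partial z_j}*
\frac{\partial U}{\partial\bar z_j}\quad\text{on }B(3).$$
By \eqref{alpha} and the choice of $\rho$,
$$\int_{B(3)}|U-U*\eta|\,e^{-k\sigma}\le Ce^{k/8},\qquad
\sup_{B(3)}|\alpha*\eta|\,e^{-k\sigma}\le Ce^{k/8}.$$
Theorem \ref{Hor}, with weight $2k\sigma$, provides $v_1$ on $B(3)$ with
$\dbar v_1=\alpha*\eta$ and $\int|v_1|^2e^{-2k\sigma}\le Ce^{k/4}$. Then
$g=U*\eta-v_1$ is holomorphic on $B(3)$, and $v=U-g$ satisfies
\begin{equation}\label{v}
\int_{B(3)}|v|e^{-k\sigma}\le Ce^{k/8}.
\end{equation}

Since $\sigma\le-1$ and $|U|\le1$, it follows that $\|g\|_{L^1(B(3))}\le C$. So
$g$, $P$ and their gradients are bounded by $C$ on $B(2)$. On $V$ we have
$v=Pf-g$, and by Proposition \ref{pr1} this function is Lipschitz there with
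constant $C$.

Let $x\in V_0$ and $r=e^{3\beta k\sigma(x)}$. For large $k$ we have
$r\le e^{-3\beta k}\le\min\{\rho,\rho_0\}$. By \eqref{v} and $\sigma\le-1$,
$$\int_{B(x,r)}|v|\le Ce^{k\sigma(x)+k/4}\le Ce^{3k\sigma(x)/4}=Cr^{2n+1}.$$
Lemma \ref{le4} yields $|v(x)|\le Ce^{3\beta k\sigma(x)}$. This is at most
$e^{2\beta k\sigma(x)}$ as soon as $e^{\beta k}\ge C$.
\end{proof}

Our weights $\sigma$ will be truncations of a function $\tau$ with a very weak
pole at $0$. The pole makes the error especially small near $0$, which is what
Theorem \ref{th2} requires. The first half of the next proof is a standard
argument for thin sets.

\begin{lemma}\label{le5}
There are $w_1,\tau\in\psh(B(5))$ such that
\begin{enumerate}
\item[(a)] $\tau\le-1$, $\tau(0)=-\infty$, and $\tau$ is finite and continuous
off $0$;
\item[(b)] $w_1\le0$, $w_1(0)>-\infty$, and $w_1<\tau$ on $A$;
\item[(c)] $w_1(z)/\tau(z)\to+\infty$ as $z\to0$, $z\in A$.
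\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell(z)=\log(|z|/5)$ and $d=\phi(0)+1/40>0$. For $i\ge1$ choose
$s_i\in(0,1)$ with $\phi\le\phi(0)+2^{-i}$ on $B(2s_i)$, and put
$\ell_i=2^{-i}\ell/\log(5/s_i)$. Define
$$v_i=\max\{\phi-\phi(0)-2^{1-i},\,\ell_i\}\ \text{ on }B(2s_i),\qquad
v_i=\ell_i\ \text{ off }B(s_i).$$
The two definitions agree where both apply, because $\ell_i\ge-2^{-i}$ there.
So $v_i$ is plurisubharmonic, $v_i\le0$, $v_i(0)=-2^{1-i}$, and $v_i\le-d$ at
all points of $A$ close to $0$. The sum $v=\sum v_i$ is finite at $0$ and tends
to $-\infty$ as $z\to0$ in $A$.

Choose $t_i\downarrow0$, $t_1<1$, with $v\le-i^2$ on $A\cap B(t_i)$, and put
$$\tau=-1+\sum_{i\ge1}\max\Big\{\frac{2^{-i}\ell}{\log(5/t_i)},\,-1\Big\}.$$
The $i$-th term is at least $-2^{-i}$ off $B(t_i)$, and it equals $-1$ at $0$.
This gives (a), and also $\tau\ge-i-2$ off $B(t_{i+1})$. Hence
$v/\tau\ge i^2/(i+2)$ on $A\cap B(t_i)\setminus B(t_{i+1})$. Now (b) and (c)
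hold for $w_1=v-C$ with $C$ large.
\end{proof}

The factors of the denominators are supplied by the following version of
Demailly's approximation \cite{De}.

\begin{lemma}\label{le6}
Let $\psi\in\psh(B(5))$, $\psi\le0$, be finite at $0$ and at $b\in B(1)$. There
are $c=c(n)>0$ and holomorphic functions $H_k$ on $B(5)$, $k\ge1$, such that
$$\int_{B(5)}|H_k|^2e^{-2k\psi}\le1,\qquad
\sup_{\overline{B(4)}}|H_k|\le1,$$
and $|H_k|\ge c\,e^{k\psi}$ at $0$ and at $b$. If $Z\subset A$ is compact and
$\psi<\tau$ on $Z$, then $|H_k|<e^{k\tau}$ on $Z$ for all large $k$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{OT} with weight $2k\psi$ at $0$ and at $b$, and call the
resulting functions $h'$ and $h''$. If $|h'(b)|\ge|h''(b)|/2$, take $h=h'$. If
instead $|h''(0)|\ge|h'(0)|/2$, take $h=h''$. Otherwise take $h=(h'+h'')/2$. In
each case $|h|\ge e^{k\psi}/4$ at both points. Since $\psi\le0$, the mean value
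inequality bounds $h$ on $\overline{B(4)}$. We obtain $H_k$ by dividing $h$ by
a constant that depends only on $n$.

As $0\notin Z$, the function $\tau$ is continuous near $Z$. By compactness and
upper semicontinuity there are $r,\eps\in(0,1)$ such that
$\psi\le\tau(z)-\eps$ on $B(z,r)$ for all $z\in Z$. The mean value inequality
gives $|H_k(z)|\le Cr^{-n}e^{k(\tau(z)-\eps)}$, which proves the last assertion.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

We construct one compact set $K$ that serves for both theorems.

\subsection{Choice of constants and weights}
Put $W=w+w_1$ and fix $b\in B(1)$ with $W(b)>-\infty$. If $w(0)>-\infty$, we
take $b=0$. Let $D=1-w_1(0)$, and for $j\ge1$ put
$$\tau_j=\max\{\tau,\,-4^jD/\beta\}.$$
These are continuous plurisubharmonic functions, and
$-1\ge\tau_1\ge\tau_2\ge\dots\ge\tau$. Choose $r_j\in(0,1)$ such that
$\tau_j=-4^jD/\beta$ on $\overline{B(r_j)}$, and put
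$\eps_j=4^{-j}(r_j/2)^{2n}$. For $j\ge2$ choose $M_j\ge1$ with
$W(b)/M_j\ge-\eps_j/2$, and set
$$w_j=\max\{w_1,\,W/M_j\}.$$

We claim that the sets
$$Z_j=\{z\in A:\ W(z)\ge M_{j+1}\tau(z)\},\qquad j\ge1,$$
are compact. Indeed, $W/\tau\ge w_1/\tau$ on $A$, so by Lemma \ref{le5}(c) the
set $Z_j$ misses some ball $B(s)$. The set
$$X=\{z\in\overline{B(4)}\setminus B(s):\ W(z)\ge M_{j+1}\tau(z)\}$$
is compact, and $w\ge W$ is bounded below on it. By \eqref{tame}, $\phi|_X$ is
continuous. Hence $Z_j=X\cap\{\phi\le-1/40\}$ is compact.

\subsection{The factors}
By induction we choose integers $k_1<k_2<\cdots$, each dividing the next, and
holomorphic functions $h_j$ on $B(5)$. We write
$$\psi_j=\frac1{k_j}\log|h_j|,\qquad
N_j=\bigcup_{i\le j}\{\psi_i<\tau\},\qquad N_0=\emptyset.$$
The sets $N_j$ are open, since $e^{\psi_i}$ and $e^\tau$ are continuous. The
induction hypothesis is
\begin{equation}\label{ind}
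w_j<\tau\quad\text{on }A\setminus N_{j-1}.
\end{equation}
For $j=1$ this is Lemma \ref{le5}(b).

Assume \eqref{ind}. Apply Lemma \ref{le6} with $\psi=w_j$ and
$Z=Z_j\setminus N_{j-1}$, and let $h_j=H_{k_j}$. We take $k_j$ so large that
$k_j\ge k_0(\tau_j,n)$, that $\psi_j<\tau$ on $Z$, and that
\begin{equation}\label{values}
\psi_j(0)\ge-D,\qquad\psi_j(b)\ge-\eps_j\ \text{ if }j\ge2.
\end{equation}
Then $Z_j\subset N_j$. On $A\setminus N_j$ we therefore have $W/M_{j+1}<\tau$,
and also $w_1<\tau$. This is \eqref{ind} for $j+1$. Note that $\psi_j\le0$ on
$\overline{B(4)}$.

\subsection{The approximation}
Define the compact set
$$K=\{z\in V_0:\ \psi_j(z)\ge2^{-j}\beta\tau_j(z)\text{ for all }j\ge1\}.$$

\begin{prop}\label{pr3}
$f|_K\in R(K)$.
\end{prop}

\begin{proof}
Let $P_m=\prod_{j\le m}h_j^{k_m/k_j}$, so that
$\log|P_m|=k_m\sum_{j\le m}\psi_j$ and $|P_m|\le1$ on $\overline{B(4)}$. On
$A\cap N_{m-1}$ we have $|P_m|\le e^{k_m\tau}\le e^{k_m\tau_m}$. On
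$A\setminus N_{m-1}$ we have $|P_m|\le|h_m|$ and, by \eqref{ind},
$w_m<\tau_m$. Thus
$$\int_A|P_m|^2e^{-2k_m\tau_m}
\le\vol B(4)+\int_{B(5)}|h_m|^2e^{-2k_mw_m}\le\vol B(4)+1.$$
Proposition \ref{pr2} gives a holomorphic function $g_m$ on $B(3)$ with
$|P_mf-g_m|\le e^{2\beta k_m\tau_m}$ on $V_0$. On $K$,
$$\sum_{j\le m}\psi_j\ge\beta\sum_{j\le m}2^{-j}\tau_j\ge\beta\tau_m.$$
Hence $P_m$ has no zeros on $K$, and
$$|f-g_m/P_m|\le e^{\beta k_m\tau_m}\le e^{-\beta k_m}\quad\text{on }K.$$
Finally, $g_m/P_m\in R(K)$, because $g_m$ and $P_m$ are uniform limits of their
Taylor polynomials on $\overline{B(1)}$.
\end{proof}

\subsection{The size of $K$}
We have $K\cap B(1)=(V_0\cap B(1))\setminus\bigcup_jY_j$, where
$$Y_j=\{z\in B(1):\ \psi_j(z)<2^{-j}\beta\tau_j(z)\}.$$
By the definition of $\tau_j$,
\begin{equation}\label{Y}
\psi_j<-2^{-j}\beta\ \text{ on }Y_j,\qquad
\psi_j<-2^jD\ \text{ on }Y_j\cap\overline{B(r_j)}.
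\end{equation}
In view of \eqref{values}, each single $Y_j$ misses the $\F$-neighborhood
$B(r_j)\cap\{\psi_j>-2^jD\}$ of $0$.

To deal with all $j$ at once we use the following observation. Suppose that
$p_j\le0$, $j\ge2$, are plurisubharmonic on $B(1)$ and that
\begin{equation}\label{p}
p_j<-1\ \text{ on }Y_j,\qquad\sum_{j\ge2}p_j(0)>-\infty.
\end{equation}
For large $J$ the set $\{\sum_{j\ge J}p_j>-1\}$ is $\F$-open, contains $0$, and
misses $Y_j$ for all $j\ge J$. So $K$ is an $\F$-neighborhood of $0$. If the
$p_j$ are only subharmonic on $B(1)$, the same argument shows that $K$ is a
fine neighborhood of $0$ in $\RR^{2n}$. If they are defined and subharmonic on
$L\cap B(1)$ for a line $L\ni0$, and \eqref{p} holds there, then $K\cap L$ is a
fine neighborhood of $0$ in $L$.

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose first that the function $\phi_0$ of Subsection \ref{norm} is tame at
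$a$. Then $b=0$, and by \eqref{values} and \eqref{Y} the functions
$p_j=2^j\psi_j/\beta$ satisfy \eqref{p}. So $K$ is an $\F$-neighborhood of $a$,
and $f|_K\in R(K)$ by Proposition \ref{pr3}.

Let $E$ be the set of points of $\Omega$ that have no compact $\F$-neighborhood
$K\subset\Omega$ with $f|_K\in R(K)$. Clearly $\Omega\setminus E$ is $\F$-open,
so at its points $K$ may be shrunk to lie in $\Omega\setminus E$. By Theorem
\ref{BT}, $\Omega$ is the union of a pluripolar set and countably many basic
sets $\{\phi_0>c\}$ on which $f$ is bounded. In each of these, $E$ contains
only points at which $\phi_0$ is not tame. By Lemma \ref{le1}, $E$ is
pluripolar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $j\ge2$. We have $B(r_j)\subset B(b,2)\subset B(4)$ and $\psi_j\le0$ there.
Denote by $\mu_j$ the mean of $\psi_j$ over the sphere $\partial B(r_j)$. It is
at least the mean over the ball $B(r_j)$. So the mean value inequality on
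$B(b,2)$ and \eqref{values} give
\begin{equation}\label{mean}
\mu_j\ge(2/r_j)^{2n}\psi_j(b)\ge-4^{-j}.
\end{equation}

Let $\tilde\psi_j\le0$ be the Poisson modification of $\psi_j$ in $B(r_j)$. It
is subharmonic, equals $\psi_j$ off $\overline{B(r_j)}$, and
$\tilde\psi_j(0)=\mu_j$. By \eqref{values}, \eqref{Y} and \eqref{mean}, the
subharmonic functions
\begin{equation}\label{pj}
p_j=\frac{\psi_j}{2^jD}+\frac{2^j\tilde\psi_j}{\beta}
\end{equation}
satisfy \eqref{p}. This proves (i).

For (ii) put
$$m_j(\xi)=\frac1{2\pi}\int_0^{2\pi}\psi_j(r_je^{it}\xi)\,dt,\qquad
m=\sum_{j\ge2}2^jm_j.$$
The $m_j$ are non-positive plurisubharmonic functions on $B(4)$, with mean
$\mu_j$ over the unit sphere. By \eqref{mean}, $m$ is plurisubharmonic and
$m\not\equiv-\infty$.

Let $L=\CC\xi$, where $|\xi|=1$ and $m(\xi)>-\infty$. Define $p_j$ on
$L\cap B(1)$ by \eqref{pj}, now using the Poisson modification of $\psi_j|_L$ in
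the disc $L\cap B(r_j)$. Its value at $0$ is $m_j(\xi)$. So \eqref{p} holds on
$L$, and $K\cap L$ is a fine neighborhood of $0$ in $L$.

On the remaining lines $m(t\xi)\le m(\xi)=-\infty$ for $|t|\le1$. Their union is
therefore contained in countably many dilates of the pluripolar set
$\{m=-\infty\}$. Together with Proposition \ref{pr3} this completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
Necessity is Theorem \ref{th1}. Conversely, let $f$ be $\F$-continuous on
$\Omega$ and strongly $\F$-holomorphic on $\Omega\setminus E$. Then $f$ is
weakly $\F$-holomorphic on $\Omega\setminus E$ by \cite[Proposition 2.7]{EFW},
and it is $\F$-locally bounded on $\Omega$. By the removable singularity theorem
\cite[Corollary 3.8]{EFW}, taking $\F$-limits extends $f|_{\Omega\setminus E}$
to a weakly $\F$-holomorphic function on $\Omega$. By $\F$-continuity this
extension is $f$.
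\end{proof}

\section{The Exceptional Set}\label{final}

The set $K$ of Section \ref{proofs} was constructed from $\phi$ and $w$ alone.
In particular, for bounded $f$ the set $E$ lies in a pluripolar set that
depends only on $\Omega$. In many cases it is empty.

\begin{corollary}\label{co2}
Suppose that $\Omega$ is a union of sets $\{z\in B:\sum_jv_j(z)>c\}$, where $B$
is a ball, $v_j\in\psh(B)$, $v_j\le0$, and each $e^{v_j}$ is continuous. Then
every bounded weakly $\F$-holomorphic function on $\Omega$ is strongly
$\F$-holomorphic on all of $\Omega$.
\end{corollary}

\begin{proof}
Let $a$ be a point of such a set. Choose $1\le\lambda_j\uparrow\infty$ with
$\sum\lambda_jv_j(a)>-\infty$, and put $w=\sum\lambda_jv_j$. On $\{w\ge-M\}$
each $v_j$ is finite and continuous, and $\sum_{j\ge J}|v_j|\le M/\lambda_J$.
Hence $\phi_0=\max\{\sum v_j,c\}$ is tame at $a$, and the first paragraph of the
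proof of Theorem \ref{th1} applies.
\end{proof}

If $\phi$ is tame at $a$, its restriction to some $\F$-neighborhood of $a$ is
continuous. The latter is the Brelot property discussed in \cite{Wi}. The
circles of \cite{EW09} show that it can fail, so the exceptional set in Lemma
\ref{le1} cannot be dropped.

\begin{example}
On a ball about $0$ in $\CC^2$ consider the bounded plurisubharmonic function
$$\phi(z)=\exp\sum_{j\ge1}2^{-j}\log|z_2-2^{-j}z_1|.$$
It vanishes on the lines $L_j=\{z_2=2^{-j}z_1\}$, while
$\phi(z_1,0)=|z_1|/4$. Let $K$ be a compact $\F$-neighborhood of $0$. By
\cite[Proposition 4.1]{EW09} there are $\kappa>0$ and points
$x_j\in K\cap L_j$ with $|x_j|\ge\kappa$. A subsequence converges to a point
$x\in K$ on the $z_1$-axis, and $\phi(x)\ge\kappa/4$. As $\phi(x_j)=0$, the
restriction $\phi|_K$ is not continuous. Thus $\phi$ is not tame at $0$.
\end{example}

\begin{remark}
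By Proposition \ref{pr1}, a weakly $\F$-holomorphic function never behaves like
this $\phi$: it is Lipschitz on an $\F$-neighborhood of every point. So lack of
continuity cannot produce a point of $E$. What remains open is whether, at the
points of $E$, the set $K$ of Theorem \ref{th2} can be replaced by an
$\F$-neighborhood.
\end{remark}

\end{document}
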